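\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\conv}{\operatorname{conv}}

\title{Small convex hulls and Heilbronn's problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We improve Zakharov's upper bounds for Heilbronn's problem in higher dimensions. For fixed $k$ and $d$ and large $n$, we show that every set of $n$ points in $[0,1]^d$ has
\begin{itemize}
\item $k$ points with convex hull of volume at most $n^{-1-12^{-k}}$, if $k>d\ge4$,
\item $k$ points with convex hull of volume at most $n^{-1}(\log n)^{-1/k}$, if $k>d=3$,
\item $k$ points forming a simplex of $(k-1)$-volume $O\big(n^{-\frac{k-1}{d}-\frac{k\log k}{14d^2}}\big)$, if $4\le k\le d+1$.
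\end{itemize}
This answers the analogue of a question of Schmidt in every dimension $d\ge 3$. For $k\ge d+2$, the pigeonhole bound $O(n^{-1})$ had been beaten only when $d\ge7$ and $k$ is at most about $1.1d$. We also slightly improve the exponent for $k=d+1$ in all large dimensions.
\end{abstract}

\section{Introduction}

Let $\Delta(n)$ be the least number such that every set of $n$ points in the unit square spans a triangle of area at most $\Delta(n)$. Heilbronn's triangle problem is to find the order of this function. Roth \cite{R1} was the first to beat the pigeonhole bound $O(n^{-1})$, and it is now known that
\begin{equation}\label{plane}
n^{-2+\eta}\lesssim \Delta(n)\lesssim n^{-\frac76+\varepsilon}
\end{equation}
for some $\eta>0$ and every $\varepsilon>0$. The lower bound is from a recent preprint of OpenAI \cite{O}, and the upper bound is due to Cohen, Pohoata and Zakharov \cite{CPZ}.

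This note is about the same question for $k$ points in $[0,1]^d$. Let $\Delta_{k,d}(n)$ be the least $\Delta$ such that any $n$ points of $[0,1]^d$ include $k$ whose convex hull has volume at most $\Delta$. The volume is $(k-1)$-dimensional if $k\le d+1$, and $d$-dimensional if $k\ge d+1$. We put $\Delta_{1,d}(n)=1$.

For $k\le d+1$, the pigeonhole principle and a theorem of Lefmann \cite{L}, which extends one of Brass \cite{B}, give respectively
\begin{equation}\label{old}
\Delta_{k,d}(n)\lesssim n^{-\frac{k-1}{d}}\ \text{ for all }k,\qquad
\Delta_{k,d}(n)\lesssim n^{-\frac{k-1}{d}-\frac{k-2}{2d(d-1)}}\ \text{ for even }k.
\end{equation}
Maldague, Wang and Zakharov \cite{MWZ} showed that $\Delta_{3,3}(n)\lesssim n^{-2/3-c}$ for a small $c>0$. Zakharov \cite{Z} proved the recursion
\begin{equation}\label{zak}
\Delta_{k,d}(Cn)\le C\,\Delta_{\ell,d}(n)\,\Delta_{k-\ell,d-\ell}(n),\qquad 1\le \ell<k\le d+1.
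\end{equation}
From it he obtained $\Delta_{d+1,d}(n)\lesssim n^{-\log d+6}$, and an improvement of (\ref{old}) when $k$ exceeds a constant multiple of $\sqrt d$.

For $k>d$ the basic estimates are
\begin{equation}\label{easy}
n^{-1-\frac{d-1}{k-d}}\lesssim\Delta_{k,d}(n)\lesssim n^{-1},
\end{equation}
see \cite{L3}. Schmidt \cite{S} asked in 1972 whether the upper bound can be improved for four points in the plane. There only the constant has been improved \cite{GR}. In high dimensions, Zakharov \cite{Z} showed that
\begin{equation}\label{zakhull}
\Delta_{d+1+a,d}(n)\lesssim n^{-(1-\frac1a)(\log\frac da-1.1)},\qquad 2\le a\le d-1,
\end{equation}
and that $\Delta_{9,7}(n)\lesssim n^{-23/21}$. The bound (\ref{zakhull}) is better than (\ref{easy}) only if $a<d/8$. As far as we know, even the estimate $o(n^{-1})$ was open in every dimension once $k\ge 2d$.

Our main result removes the restriction on $k$ altogether.

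\begin{theorem}\label{main}
Let $k>d\ge4$. Then $\Delta_{k,d}(n)\le n^{-1-12^{-k}}$ for all sufficiently large $n$.
\end{theorem}

By (\ref{easy}), the saving in the exponent has to tend to zero as $k$ grows. In dimension three we save a power of the logarithm.

\begin{theorem}\label{three}
Let $k\ge4$. Then $\Delta_{k,3}(n)\le n^{-1}(\log n)^{-1/k}$ for all sufficiently large $n$.
\end{theorem}

Thus $\Delta_{k,d}(n)=o(n^{-1})$ whenever $k>d\ge3$. Both proofs collect the points one at a time inside thinner and thinner convex sets. Solan, Solomon and Weiss \cite{SSW} used an iteration of this kind to answer a question of Gowers on Danzer sets. A Danzer set meets every convex set of a given volume, so in their setting the next point exists by hypothesis. For an arbitrary set, its existence is the main difficulty. In Theorem \ref{main} we get it from a second moment estimate that compares slabs of two widths. That comparison is the idea behind Roth's analytic method \cite{R2} and the high-low method \cite{GSW,CPZ}.

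Next we give a counterpart of (\ref{zak}) that is valid for any number of points. Like (\ref{zak}), it is proved by choosing a cluster and projecting. The new feature is that it keeps track of a neighbourhood of the hull. For $k\ge1$ and $0\le\rho\le1$, let $\Delta_{k,d}(n,\rho)$ be the least $\Delta$ such that any $n$ points of $[0,1]^d$ include $k$ for which the $\rho$-neighbourhood of the convex hull has $d$-dimensional volume at most $\Delta$. Clearly $\Delta_{k,d}(n)\le\Delta_{k,d}(n,\rho)$ for $k>d$.

\begin{theorem}\label{rec}
Let $1\le\ell\le d-1$ and $1\le k\le m\le n$, and put $\rho=n^{-\frac1d}(m/n)^{\frac1{d-\ell}}$. Then for some $C=C(d)$,
$$
\Delta_{k+\ell,d}(Cn,\rho)\le C\,\frac mn\,\Delta_{k,d-1}\big(m,n^{-\frac1d}\big).
$$
\end{theorem}

Zakharov asked for the least $d$ in which a power saving holds for $d+2$ points, having reached $d=7$. Theorem \ref{rec} brings this down to $d=3$.

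\begin{cor}\label{five}
For every $\varepsilon>0$ we have $\Delta_{5,3}(n)\lesssim n^{-\frac{22}{21}+\varepsilon}$.
\end{cor}

It also gives a saving that does not decay with the dimension when $k/d$ is bounded.

\begin{cor}\label{linear}
If $t$ is a positive integer and $d<k\le t(d-t-3)/2$, then
$$
\Delta_{k,d}(n)\lesssim n^{-1-2^{-t}\frac{d-t-1}{d-t+1}}.
$$
In particular, if $A>1$ and $d$ is large in terms of $A$, then $\Delta_{k,d}(n)\lesssim n^{-1-4^{-A-1}}$ for all $d<k\le Ad$.
\end{cor}

For example, $t=3$ gives the volume $O(n^{-10/9})$ for up to $1.5d-9$ points. When $k/d$ is very close to $1$, the bound (\ref{zakhull}) remains stronger.

Finally, we return to simplices and add two inequalities to (\ref{zak}).

\begin{theorem}\label{glue}
For some $C=C(d)$ and all positive integers $k,\ell,q$ with $q\ge2$,
\begin{align}
\Delta_{k+\ell-1,d}(Cn)&\le C\,\Delta_{k,d}(n)\,\Delta_{\ell,d}(n) &&\text{if } k+\ell-1\le d+1,\label{glue1}\\
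\Delta_{q\ell,d}(Cn)&\le C\,n^{-\frac{q-1}{d+1-\ell}}\,\Delta_{\ell,d}(n)^q &&\text{if } q\ell\le d+1.\label{glue2}
\end{align}
\end{theorem}

The case $\ell=2$ of (\ref{glue2}) is the bound of Brass and Lefmann. The case $q=2$ improves their bound for every even $k\ge6$: it replaces the factor $d-1$ in (\ref{old}) by $d+1-k/2$. Iteration gives the following estimate, which also covers the small odd $k\ge5$ that (\ref{zak}) does not reach.

\begin{cor}\label{simplex}
For all $4\le k\le d+1$ we have $\Delta_{k,d}(n)\lesssim n^{-\frac{k-1}{d}-\frac{k\log k}{14d^2}}$.
\end{cor}

Let $\gamma_d$ be the supremum of all $\gamma$ for which $\Delta_{d+1,d}(n)\lesssim n^{-\gamma}$ follows by repeated use of (\ref{zak}) from (\ref{plane}), (\ref{old}) and \cite{MWZ}. To our knowledge, this is the best exponent previously available.

\begin{cor}\label{full}
For every sufficiently large $d$ there is $\gamma>\gamma_d$ with $\Delta_{d+1,d}(n)\lesssim n^{-\gamma}$. Also $\Delta_{11,10}(n)\lesssim n^{-\frac{371}{180}}$, while $\gamma_{10}=\frac{369}{180}$.
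\end{cor}

This last gain is small, and we do not improve the main term $\log d$. Our results also leave open a power saving for $d=3$ and $k\ge6$, and they say nothing about Schmidt's original question in the plane.

\medskip
{\em Notation.} We write $F\lesssim G$ or $F=O(G)$ if $F\le CG$, where $C$ depends only on fixed parameters such as $k$, $d$ and $\varepsilon$. Logarithms are natural. The closed ball with centre $x$ and radius $r$ is $B(x,r)$, and $B(r)=B(0,r)$. By continuity, allowing repeated points does not change any of the functions above.

\section{Proof of Theorem \ref{main}}

The following observation is used here and in the next section.

\begin{lemma}\label{cut}
Suppose that no convex set of volume at most $\Delta$ contains $k$ points of $X\subset\R^d$. If $V\ge\Delta$, then every bounded convex set of volume at most $V$ contains at most $2kV/\Delta$ points of $X$.
\end{lemma}

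\begin{proof}
Cut the set by parallel hyperplanes into at most $\lceil V/\Delta\rceil$ pieces of volume at most $\Delta$.
\end{proof}

The volume of a subset of $[0,1]^d$ is at most the volume of its projection to the first four coordinates. So it is enough to treat $d=4$. Let $n$ be large, put $K=n^{12^{-k}}$, and let $X\subset[0,1]^4$ have $n$ points. Suppose for a contradiction that no convex set of volume at most $1/(Kn)$ contains $k$ of them. By Lemma \ref{cut},
\begin{equation}\label{upper}
|X\cap U|\lesssim KnV\quad\text{if $U$ is convex of volume at most $V$, and } V\ge 1/n.
\end{equation}
This remains true if we translate $X$.

We will put the origin at a point of $X$ and find a hyperplane through it that passes very close to $k-1$ further points. These are chosen at increasing distances from the origin, and after each choice the hyperplane is tilted to pass through the new point. The tilt has little effect at the earlier points, since they are much closer to the origin. The hyperplanes through the origin and the latest point form a two-parameter family, and we use this freedom to keep many points available for the later steps. This is where $d\ge4$ is needed.

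Write points of $\R^4$ as $x=(u,z)$ with $u\in\R^3$ and $z\in\R$. For $a\in\R^3$ put $\ell_x(a)=z-\langle a,u\rangle$. For $\lambda,\theta>0$ define a slab and its density by
$$
T(a,\lambda,\theta)=\{x:\ |u|\le\lambda,\ |\ell_x(a)|\le\lambda\theta\},\qquad
f_\lambda(a,\theta)=\frac{|X\cap T(a,\lambda,\theta)|}{n\lambda^4\theta}.
$$
The slab is convex and symmetric, and has volume $\frac{8\pi}{3}\lambda^4\theta$. If $|a-a'|\le\theta$, then $T(a,\lambda,\theta)\subset T(a',\lambda,2\theta)$, and hence
\begin{equation}\label{move}
f_\lambda(a',2\theta)\ge\tfrac12 f_\lambda(a,\theta).
\end{equation}

By a {\em disc} we mean a two-dimensional round disc in $\R^3$. A {\em random point} of the disc with centre $a_0$ and radius $r$ is always drawn with density $\frac{3}{\pi r^2}\max(0,1-|a-a_0|/r)$. This density is $O(r^{-3})$-Lipschitz on the whole plane of the disc.

\begin{lemma}\label{moment}
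Let $a$ be a random point of any disc of radius $r$. Let $R\ge1$ and $\lambda>0$, and suppose that $\theta$ and $\theta'$ both lie in the interval $[R/(n\lambda^4),\,2r/R^3]$. Then
$$
\E\,|f_\lambda(a,\theta)-f_\lambda(a,\theta')|^2\lesssim K^2/R.
$$
\end{lemma}

\begin{proof}
Let $a_0$ be the centre of the disc. Put $N=n\lambda^4$ and
$$
g=\theta^{-1}1_{[-\theta,\theta]}-\theta'^{-1}1_{[-\theta',\theta']},\qquad g_x=g(\ell_x(a)/\lambda).
$$
Then $\int g=0$ and $\int|g|\le4$. Both slabs lie in $T(a_0,\lambda,3r)$, so
$$
f_\lambda(a,\theta)-f_\lambda(a,\theta')=\frac1N\sum_{x\in Y}g_x,\qquad Y=X\cap T(a_0,\lambda,3r).
$$
By (\ref{upper}) we have $|Y|\lesssim KNr$. We must show that $\sum_{x,y\in Y}\E\, g_xg_y\lesssim K^2N^2/R$.

For $x=(u,z)$, let $v_x$ be the orthogonal projection of $u/\lambda$ to the two-dimensional subspace parallel to the disc. For $x\in Y$ we have $|v_x|\le1$ and
$$
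\ell_x(a)/\lambda=\ell_x(a_0)/\lambda-\langle a-a_0,v_x\rangle.
$$

First consider a pair with $|\det(v_x,v_y)|\ge1/R$. The map $a\mapsto(\ell_x(a),\ell_y(a))/\lambda$ is an affine bijection from the plane of the disc to $\R^2$. Its Jacobian is at least $1/R$ in absolute value, and its inverse is $O(R)$-Lipschitz. So the image of the random point has a density $p$ which is $O(R^2/r^3)$-Lipschitz. Since $\int g=0$,
$$
|\E\, g_xg_y|=\Big|\iint g(s)g(t)\big(p(s,t)-p(0,0)\big)\,ds\,dt\Big|
\lesssim\max(\theta,\theta')\frac{R^2}{r^3}\lesssim\frac1{Rr^2}.
$$
These pairs contribute $O(|Y|^2/(Rr^2))=O(K^2N^2/R)$ in total.

We bound the remaining pairs, which include those with $x=y$, for each fixed $a$. At the cost of a factor $2$ we may assume that $|v_y|\le|v_x|$. Then $v_y$ belongs to the convex set
$$
P_x=\{v:\ |v|\le|v_x|,\ |\det(v_x,v)|\le1/R\},
$$
which has area at most $4/R$. The set $\{y\in T(a,\lambda,\theta):v_y\in P_x\}$ is therefore convex, with volume at most $16\lambda^4\theta/R$. This number is at least $1/n$ by assumption, so by (\ref{upper}) the set contains $O(KN\theta/R)$ points of $X$. The same holds with $\theta'$ in place of $\theta$. Hence, for every $x$,
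$$
\sum_{y\in Y:\ v_y\in P_x}|g_y|\lesssim KN/R.
$$
Applying (\ref{upper}) to the two whole slabs gives $\sum_{x\in Y}|g_x|\lesssim KN$. So these pairs also contribute $O(K^2N^2/R)$.
\end{proof}

We now fix the parameters. For $0\le j\le k-1$ let $R_j=n^{1/(6\cdot12^j)}$, so that $R_j=R_{j+1}^{12}$ and $R_{k-1}=K^2$. Put $\theta_0=R_0^{-3}$ and $r_0=1$, and for $1\le j\le k-1$ put
$$
\lambda_j=R_j^{-2},\qquad \theta_j=2R_j^{20}/n,\qquad r_j=2R_j^{23}/n.
$$
The radii $\lambda_j$ increase with $j$, and $r_j=R_j^3\theta_j$ for all $j$. For $0\le j\le k-2$ we have
\begin{equation}\label{param}
n\lambda_{j+1}^4\theta_{j+1}=2R_j,\qquad 2r_{j+1}\le\theta_j\le r_j.
\end{equation}
For $j=0$ the middle inequality holds because $r_1=2n^{-49/72}$ and $\theta_0=n^{-1/2}$.

Let $c_0=c_0(k)>0$ be a small constant and put $c_j=8^{-j}c_0$. We call $a\in\R^3$ {\em $j$-good} if
$$
f_{\lambda_s}(a,\theta_j)\ge c_j\quad\text{for all } s \text{ with }\max(j,1)\le s\le k-1.
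$$
Let $D_0$ be any disc of radius $1$ centred at $0$.

\begin{lemma}\label{start}
We can translate $X$ so that $0\in X$ and a random point of $D_0$ is $0$-good with probability at least $1/2$.
\end{lemma}

\begin{proof}
Fix $a\in D_0$ and $s$, and write $T=T(a,\lambda_s,\theta_0)$. The set $\frac12T$ contains a parallelepiped of volume $\lambda_s^4\theta_0/8$ and bounded diameter. Tiling by it, we cover $[0,1]^4$ with $O(\lambda_s^{-4}\theta_0^{-1})$ translates of $\frac12T$. The translates with fewer than $c_0n\lambda_s^4\theta_0$ points of $X$ contain $O(c_0n)$ points altogether. A translate that contains $x$ lies inside $x+T$.

So if $c_0$ is small enough, then for each $a\in D_0$ at least half of the points $x\in X$ satisfy
$$
|X\cap(x+T(a,\lambda_s,\theta_0))|\ge c_0n\lambda_s^4\theta_0\quad\text{for all }1\le s\le k-1.
$$
By averaging, some $x\in X$ satisfies this with probability at least $1/2$ for random $a$. Move $x$ to the origin.
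\end{proof}

\begin{lemma}\label{step}
Let $0\le j\le k-2$. Let $D_j$ be a disc of radius $r_j$ whose random point is $j$-good with probability at least $1/2$. Then there is $b_j\in D_j$ such that every point of the three-dimensional ball $B(b_j,2r_{j+1})$ is $(j+1)$-good.
\end{lemma}

\begin{proof}
Choose a $\frac12\theta_{j+1}$-net $H\subset B(2r_{j+1})$ of that ball, with $|H|\lesssim R_{j+1}^9$. For $h\in H$ and $j+1\le s\le k-1$, apply Lemma \ref{moment} to the disc $D_j+h$ with
$$
R=R_j,\qquad\lambda=\lambda_s,\qquad\theta=2\theta_j,\qquad\theta'=\tfrac12\theta_{j+1}.
$$
Its hypotheses follow from (\ref{param}) and $\lambda_s\ge\lambda_{j+1}$. By Chebyshev's inequality and the union bound, a random point $b$ of $D_j$ satisfies
\begin{equation}\label{close}
\big|f_{\lambda_s}(b+h,2\theta_j)-f_{\lambda_s}(b+h,\tfrac12\theta_{j+1})\big|\le c_j/4\quad\text{for all these $h$ and $s$},
\end{equation}
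except with probability $O(K^2R_{j+1}^9/R_j)=O(K^2R_{j+1}^{-3})=O(K^{-4})$. Hence some $j$-good point $b=b_j$ of $D_j$ satisfies (\ref{close}).

Since $|h|\le\theta_j$, inequality (\ref{move}) gives $f_{\lambda_s}(b_j+h,2\theta_j)\ge c_j/2$. Then (\ref{close}) gives $f_{\lambda_s}(b_j+h,\frac12\theta_{j+1})\ge c_j/4$. Every $a\in B(b_j,2r_{j+1})$ is within $\frac12\theta_{j+1}$ of some $b_j+h$. Using (\ref{move}) again, we get $f_{\lambda_s}(a,\theta_{j+1})\ge c_j/8$.
\end{proof}

Put $y_0=0$. For $j=1,\dots,k-1$ we construct a new point $y_j=(u_j,z_j)\in X$ and a disc $D_j$ of radius $r_j$, consisting of $j$-good points, such that
\begin{equation}\label{nested}
|u_j|\le\lambda_j,\qquad \ell_{y_j}=0\text{ on }D_j,\qquad D_j\subset B(b_{j-1},2r_j).
\end{equation}
Here $b_{j-1}\in D_{j-1}$ is the point given by Lemma \ref{step}, which applies to $D_0$ by Lemma \ref{start}.

Suppose that $D_{j-1}$ has been constructed. The point $b_{j-1}$ is $j$-good, so the slab $T(b_{j-1},\lambda_j,\theta_j)$ contains at least $c_jn\lambda_j^4\theta_j=2c_jR_j^{12}$ points of $X$. The part of the slab with $|u|\le\lambda_j/R_j$ is convex and has volume $O(R_j^9/n)$. By (\ref{upper}) it contains only $O(KR_j^9)=O(R_j^{10})$ points of $X$. So we can choose $y_j\in X$ in the slab, different from $y_0,\dots,y_{j-1}$, with $|u_j|\ge\lambda_j/R_j$. The distance from $b_{j-1}$ to the plane $\{a:\ell_{y_j}(a)=0\}$ is
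$$
|\ell_{y_j}(b_{j-1})|/|u_j|\le R_j\theta_j\le r_j.
$$
Let $D_j$ be the disc of radius $r_j$ in this plane, centred at the point nearest to $b_{j-1}$. Then (\ref{nested}) holds, and all points of $D_j$ are $j$-good by Lemma \ref{step}.

To finish, take any $a\in D_{k-1}$. We have $\ell_{y_0}(a)=\ell_{y_{k-1}}(a)=0$. For $1\le j\le k-2$, the inclusions in (\ref{nested}) give $|a-b_j|\le2r_{j+1}+\dots+2r_{k-1}\le4r_{j+1}$. As $\ell_{y_j}(b_j)=0$, it follows that
$$
|\ell_{y_j}(a)|\le4\lambda_jr_{j+1}=\frac{8R_{j+1}^{-24}R_{j+1}^{23}}{n}\le\frac8{K^2n}.
$$
So the $k$ points $y_0,\dots,y_{k-1}$ lie in $T(a,1,8/(K^2n))$. For large $n$ this convex set has volume less than $1/(Kn)$. This contradiction proves Theorem \ref{main}.

\section{Proof of Theorem \ref{three}}

In $\R^3$ the planes through two given points form a one-parameter family, so Lemma \ref{moment} is not available. Instead we work with about $\log n$ radii at once, and choose a plane that is suitable for many of them.

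Let $n$ be large and put $\alpha=(\log n)^{-1/k}$. Suppose that $n$ points in $[0,1]^3$ have no $k$ in a convex set of volume at most $\alpha/n$. After a dilation we get a set $X$ of $n$ points in a cube of volume $n/\alpha$, with no $k$ in a convex set of volume at most $1$. By Lemma \ref{cut},
\begin{equation}\label{upper3}
|X\cap U|\lesssim V\quad\text{if $U$ is convex of volume at most $V$, and }V\ge1.
\end{equation}
The last two properties are preserved by volume-preserving affine maps.

\begin{lemma}\label{squeeze}
Let $1\le j\le k$. After applying a volume-preserving affine map to $X$, we can find an integer $L\lesssim\log n$, a set $S\subset\{1,\dots,L\}$ and a $j$-element set $A\subset X\cap B(2^{-4L})$ such that
$$
|S|\gtrsim\Big(\frac{\alpha}{\log\log n}\Big)^{j-1}\log n,\qquad |X\cap B(2^s)|\gtrsim\alpha8^s\ \text{ for all }s\in S.
$$
\end{lemma}

For $j=k$ this puts $k$ points of $X$ in a ball of volume less than $1$. So Theorem \ref{three} follows from the lemma.

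\begin{proof}
We use induction on $j$. For $j=1$, let $2^{L-1}$ be the largest power of two not exceeding the side of the cube. Some cube of side $2^{L-1}$ contains at least $n/8\ge\alpha8^{L-2}$ points. Pass repeatedly to the fullest of the eight half-size subcubes. This gives nested cubes of side $2^{s-1}$, for $s=L,\dots,1$, with at least $\alpha8^{s-2}$ points each. Move a point of $X$ in the smallest cube to the origin, and take $A=\{0\}$ and $S=\{1,\dots,L\}$.

Now suppose that we have $L$, $S$ and $A$ for some $j<k$. Note that $|S|\ge(\log n)^{1/k}$. All but $O(\log\log n)$ elements $s\in S$ satisfy $|X\cap B(2^s)|>k$, and we discard the others. Let $s_0=\min S$ and choose $y\in X\cap B(2^{s_0})$ outside $A$.

There are $O(\log\log n)$ powers of two up to $L$. For one of them, say $t$, we have $t\le s-s_0<2t$ for $\gtrsim|S|/\log\log n$ elements $s\in S$. In particular $t\ge8$. Put $L'=t/8$ and split this range into eight equal parts. We obtain an integer $s_1$ and a set $S_1\subset S\cap[s_1,s_1+L')$ with
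$$
|S_1|\gtrsim\frac{|S|}{\log\log n},\qquad s_0+8L'\le s_1\le L.
$$

Let $\beta=8^{-s_1}$. Take a $\beta$-net of size $O(1/\beta)$ in a great circle of unit vectors orthogonal to $y$. For $\nu$ in the net and $s\in S_1$, put
$$
U_{\nu,s}=\{x\in B(2^s):\ |\langle x,\nu\rangle|\le\beta2^s\}.
$$
Every $x$ is orthogonal to some vector of the circle, so for fixed $s$ these sets cover $B(2^s)$. Together they contain $\gtrsim\alpha8^s$ points of $X$. Since $\beta8^s\ge1$, each contains $O(\beta8^s)$ points by (\ref{upper3}). Therefore $\gtrsim\alpha/\beta$ of the vectors $\nu$ satisfy
$$
|X\cap U_{\nu,s}|\gtrsim\alpha\beta8^s=\alpha8^{s-s_1}.
$$
By double counting, a single $\nu$ satisfies this for all $s$ in a set $S_2\subset S_1$ with $|S_2|\gtrsim\alpha|S_1|$.

Apply the linear map that multiplies $\nu$ by $4^{s_1}$ and the plane $\nu^\perp$ by $2^{-s_1}$. It preserves volume and sends $U_{\nu,s}$ into $B(2^{s-s_1+1})$. As $y\in\nu^\perp$, the image of $y$ has length at most $2^{s_0-s_1}\le2^{-8L'}$. The points of $A$ go to vectors of length at most $4^{s_1}2^{-4L}\le2^{-2L}\le2^{-16L'}$. So the statement holds for $j+1$, with the integer $L'$, the set $\{s-s_1+1:s\in S_2\}$ and the image of $A\cup\{y\}$.
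\end{proof}

\section{Proofs of Theorems \ref{rec} and \ref{glue}}

\begin{proof}[Proof of Theorem \ref{rec}]
Put $r=n^{-1/d}$ and $\sigma=(m/n)^{1/(d-\ell)}$, so that $\rho=r\sigma$. Let $X\subset[0,1]^d$ have $Cn$ points, with $C$ large. By the pigeonhole principle there is an $\ell$-element set $A\subset X$ of diameter at most $r$. Translate so that $0\in A$, and let $V$ be an $(\ell-1)$-dimensional subspace containing $A$.

The unit sphere of $V^\perp$ has dimension $d-\ell$, so it has a $\sigma$-net of size $O(n/m)$. Hence, for some $e$ in the net, at least $dm$ points of $X\setminus A$ lie within distance $\sqrt d\,\sigma$ of the $\ell$-dimensional space $W=V+\R e$. Let $\Phi$ be the linear map that fixes $W$ and multiplies $W^\perp$ by $1/\sigma$. It has determinant $n/m$, fixes $A$, maps $B(\rho)$ into $B(r)$, and maps our $dm$ points to vectors of length $O(1)$. It is therefore enough to find $k$ of these vectors, $w_1,\dots,w_k$, for which the set
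\begin{equation}\label{thick}
\conv(0,w_1,\dots,w_k)+B(2r)
\end{equation}
has volume $O(\Delta_{k,d-1}(m,r))$.

Some $m$ of the vectors have a coordinate of largest absolute value in the same position, say the last. They can be written as $t(p,1)$ with $|t|\lesssim1$ and $p\in[-1,1]^{d-1}$. Choose $k$ of them, $w_i=t_i(p_i,1)$, so that the $2r$-neighbourhood $P$ of $\conv(p_1,\dots,p_k)$ in $\R^{d-1}$ has volume at most $2^{d-1}\Delta_{k,d-1}(m,r)$. Consider the symmetric convex body
$$
Q=\{(v+tp_1,t):\ v\in P-P,\ |t|\le1\}.
$$
It contains every $(p_i,1)$ and the ball $B(r/\sqrt d)$. So the set (\ref{thick}) lies in a dilate of $Q$ by a factor depending only on $d$. The volume of $Q$ is twice that of $P-P$, which by John's ellipsoid theorem is at most a constant times that of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Let $X\subset[0,1]^d$ have at least $(\ell+1)n$ points, which we may take to be in general position. Greedily select disjoint $\ell$-element sets $A_1,\dots,A_n\subset X$, each forming a simplex of volume at most $\Delta_{\ell,d}(n)$.

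To prove (\ref{glue1}), pick one point from each $A_i$. Among the picked points there is a $k$-element set $A$ forming a simplex of volume at most $\Delta_{k,d}(n)$. Take $i$ with $A\cap A_i=\{x\}$. The edges of the simplex $A\cup A_i$ at $x$ are those of $A$ together with those of $A_i$. The volume of the parallelepiped spanned by two families of vectors is at most the product of the volumes spanned by each family. This gives (\ref{glue1}).

To prove (\ref{glue2}), let $v(A)$ be the $|A|$-dimensional volume of the parallelepiped spanned by the vectors $(x,1)\in\R^{d+1}$ with $x\in A$. The affine hull of these vectors is at distance between $1$ and $\sqrt{d+1}$ from the origin, so $v(A)$ is comparable to the volume of the simplex $A$. Let $V_i$ be the span of the vectors coming from $A_i$.

For $\delta\le1$, the unit vectors within distance $\delta$ of $V_i$ form a proportion $\gtrsim\delta^{d+1-\ell}$ of the sphere. So for some $\delta\lesssim n^{-1/(d+1-\ell)}$ there is a unit vector within $\delta$ of $q$ of these spaces, say $V_1,\dots,V_q$. Then each of $V_2,\dots,V_q$ contains a unit vector within $O(\delta)$ of $V_1$. Complete it to an orthonormal basis of $V_i$. We see that the orthogonal projection to $(V_1+\dots+V_{i-1})^\perp$ multiplies $\ell$-dimensional volumes in $V_i$ by $O(\delta)$. By the base times height formula,
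$$
v(A_1\cup\dots\cup A_i)\lesssim\delta\,v(A_1\cup\dots\cup A_{i-1})\,v(A_i),\qquad 2\le i\le q.
$$
Combining these inequalities gives (\ref{glue2}).
\end{proof}

\section{Proofs of corollaries}

\begin{proof}[Proof of Corollary \ref{five}]
By (\ref{plane}) we have $\Delta_{3,2}(m,r)\lesssim m^{-7/6+\varepsilon}+r$. Theorem \ref{rec} with $d=k=3$, $\ell=2$ and $m=\lceil n^{2/7}\rceil$ gives
$$
\Delta_{5,3}(Cn)\lesssim n^{-\frac57}\,n^{-\frac13+\varepsilon}=n^{-\frac{22}{21}+\varepsilon},
$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
Say that the pair $(k,d)$ {\em saves} $\beta$ if
$$
\Delta_{k,d}\big(n,n^{-\frac2{d+1}}\big)\lesssim n^{-1-\beta}.
$$
Constant factors in the radius do not matter, since they change the volume of a neighbourhood of a convex set by a bounded factor. The pair $(1,d)$ saves $\frac{d-1}{d+1}$.

Suppose that $(k,d-1)$ saves $\beta$ and that $1\le\ell\le(d-3)/2$. Apply Theorem \ref{rec} with $m=\lceil\sqrt n\,\rceil$. The radius $n^{-1/d}$ is comparable to $m^{-2/d}$, so the right-hand side is $O(n^{-1-\beta/2})$. On the left-hand side, since $d\ge3$,
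$$
\rho\ge n^{-\frac1d-\frac1{d+3}}\ge n^{-\frac2{d+1}}.
$$
Thus $(k+\ell,d)$ saves $\beta/2$.

Now start from the pair $(1,d-t)$ and make $t$ such steps with $\ell=\lfloor(d-t-2)/2\rfloor$. Here $\ell\ge(d-t-3)/2>0$. We find that $(1+t\ell,d)$ saves $2^{-t}\frac{d-t-1}{d-t+1}$. This gives the first statement, because $k\le t\ell$. For the second, take $t=\lfloor2A\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simplex}]
We have $\frac1{d+1-\ell}\ge\frac1d+\frac{\ell-1}{d^2}$. Applying (\ref{glue2}) with $q=2$ and $\ell=1,2,4,\dots$, we get
\begin{equation}\label{dyadic}
\Delta_{k,d}(n)\lesssim n^{-\frac{k-1}{d}-\frac{G_t}{d^2}}
\end{equation}
for $k=2^t\le d+1$, where $G_0=0$ and $G_{t+1}=2G_t+2^t-1$. That is, $G_t=(t-2)2^{t-1}+1$. By (\ref{glue1}) with $\ell=2$, each further point gains a factor $n^{-1/d}$. So (\ref{dyadic}) holds whenever $2^t\le k\le d+1$.

Choose $t$ with $2^t\le k<2^{t+1}$. If $t=2$, then $k\log k\le7\log7<14G_2$. If $t\ge3$, then $t+1\le4(t-2)$, and so $k\log k\le2^{t+1}(t+1)\log2\le(16\log2)G_t<14G_t$.
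\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
Let $b(\ell,d)$ be the supremum of the exponents for $\Delta_{\ell,d}$ given directly by (\ref{plane}), (\ref{old}) and \cite{MWZ}, with $b(1,d)=0$. Unwinding (\ref{zak}), we see that $\gamma_d$ is the maximum of
\begin{equation}\label{sum}
\sum_i b(\ell_i,\ d-\ell_1-\dots-\ell_{i-1})
\end{equation}
over all sequences of positive integers $\ell_i$ with sum $d+1$.

If all $\ell_i\le4$, then (\ref{sum}) is at most $\frac34\log d+O(1)$, with an absolute implied constant. On the other hand, $\gamma_d\ge\log d-6$ by \cite{Z}. So for large $d$ a maximizing sequence has some $\ell_i\ge5$. The corresponding term comes from (\ref{old}). We can replace it by a strictly larger exponent, using Corollary \ref{simplex} if $\ell_i$ is odd and (\ref{glue2}) with $q=2$ if $\ell_i$ is even. This proves the first statement.

Maximizing (\ref{sum}) for $d=1,\dots,10$ in turn gives
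$$
\gamma_d=1,\ \frac76,\ \frac43,\ \frac32,\ \frac{33}{20},\ \frac{17}{10},\ \frac{251}{140},\ \frac{19}{10},\ \frac{719}{360},\ \frac{41}{20}.
$$
By (\ref{glue1}) and (\ref{old}) we have $\Delta_{5,10}(Cn)\lesssim\Delta_{4,10}(n)\Delta_{2,10}(n)\lesssim n^{-37/90}$. Combine this with the bound $\Delta_{6,5}(n)\lesssim n^{-33/20}$ of \cite{Z}, using (\ref{zak}). The resulting exponent for $\Delta_{11,10}$ is $\frac{37}{90}+\frac{33}{20}=\frac{371}{180}$.
\end{proof}

\end{document}
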